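\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\iso}{\cong}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\co}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\dv}{\mathrm{div}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
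\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Kudla's modularity conjecture on integral models]{A short proof of Kudla's modularity conjecture on integral models of orthogonal Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howard and Madapusi proved that the special cycle classes on the regular integral model of an orthogonal Shimura variety are the Fourier coefficients of a Siegel modular form. We give a short proof of their theorem. Using level structure at one auxiliary prime, we derive the modularity of the Fourier--Jacobi coefficients directly from the case of divisors. The proof needs no flatness or irreducibility results in higher codimension, and no embedding trick.
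\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a rational quadratic space $(V,Q)$ of signature $(n,2)$, where $n\ge 1$, and a lattice $L\subset V$ with $Q(L)\subset\Z$. These data give rise to a Shimura variety $M$ over $\Q$ for the group $\mathrm{GSpin}(V)$, and to a family of special cycles on $M$ in each codimension. Kudla \cite{Kud97,Kud04} predicted that the generating series of their classes is a Siegel modular form.

Howard and Madapusi \cite{HM} proved that this holds even in the Chow groups of a regular integral model of $M$. The purpose of this paper is to give a much shorter proof of their theorem.

\subsection{The generic fiber}

Let $L^\vee$ be the dual of $L$ for the form $[x,y]=Q(x+y)-Q(x)-Q(y)$, and put $D=L^\vee/L$. Kudla's classes
\[
C(T,\mu)\in \CH^d(M)
\]
are indexed by symmetric matrices $T\in\Sym_d(\Q)$ and tuples $\mu\in D^d$. Here and below, Chow groups have rational coefficients.

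For $d=1$ the modularity of their generating series is due to Borcherds \cite{Bor}. For larger $d$, Zhang \cite{Zha} (see also \cite{YZZ}) fixed the upper left block $T_0\in\Sym_{d-1}(\Q)$ of $T$, and showed that the resulting partial series is a Jacobi form. His argument is that a special cycle of index $T_0$ is a union of smaller Shimura varieties, to which the theorem of Borcherds applies. Bruinier and Raum \cite{BWR,BR} completed the proof by showing that a formal series of Jacobi forms with the right symmetry under $\GL_d(\Z)$ is a Siegel modular form.

\subsection{The integral model}

Let $\Sigma$ be a finite set of primes such that $L\otimes\Z_p$ is a maximal lattice whenever $p\notin\Sigma$. Then $M$ has a normal model $\cM$ over $\Z[\Sigma^{-1}]$, with special cycles $\cZ(T,\mu)\to\cM$ defined by a moduli problem \cite[\S 6]{HMP}. These can have components of excess dimension in positive characteristic. When $\cM$ is regular, Howard and Madapusi use derived intersections of special divisors to define classes
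\[
\cC(T,\mu)\in\CH^d(\cM)
\]
extending those of Kudla. We recall the definition in \S\ref{ss:construction}.

Write $\omega^*_{L,d}$ for the dual Weil representation of genus $d$. It acts on a space $S^*_{L,d}$ with basis $\{\phi^*_\mu\}_{\mu\in D^d}$. The next result is \cite[Theorem F]{HM}, and is proved below as Theorem \ref{thm:main}.

\begin{bigtheorem}[Howard--Madapusi]\label{big:main}
If $\cM$ is regular, then for every $d\ge1$ the series
\[
\sum_{T\in\Sym_d(\Q)}\ \sum_{\mu\in D^d}\cC(T,\mu)\otimes\phi_\mu^*\cdot q^T
\]
is a holomorphic Siegel modular form of weight $1+\frac n2$ and representation $\omega_{L,d}^*$, in the sense that its image under every $\Q$-linear map $\CH^d(\cM)\to\C$ converges to such a form.
\end{bigtheorem}

The hypotheses placed on $\Sigma$ in \cite{HM} are there to ensure that $\cM$ is regular. They allow $\Sigma=\emptyset$ when $|D|$ is odd and squarefree.

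Zhang's argument does not carry over to $\cM$, because $\cZ(T_0,\mu_0)$ need not be a union of good integral models of Shimura varieties. Howard and Madapusi show instead that, for $T_0$ of small rank, this stack is a flat local complete intersection whose divisor class group injects into that of its generic fiber. This depends on Madapusi's description \cite{Mad25} of the irreducible components of its reductions, obtained from $p$-Hecke correspondences and the monodromy of Igusa towers. They remove the condition on the rank by embedding $L$ into larger lattices, which requires a pullback formula for the classes and a theorem of B\"ocherer on theta series. They prove the symmetry under $\GL_d(\Z)$ by comparing Koszul complexes, as in \cite{How19}. A second approach to the symmetry and the pullback formula, through derived algebraic geometry, is given in \cite{Mad22}.

We replace these steps by a result that holds on an arbitrary normal scheme. Suppose $S$ is a normal integral scheme of finite type over $\Z$, with a morphism $S\to\cZ(T_0,\mu_0)$ for some $T_0\in\Sym_g(\Q)$. The Kuga--Satake abelian scheme over $S$ then has tautological special quasi-endomorphisms $x_1,\ldots,x_g$. Let
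\[
Y_S(m,\alpha,\nu)\subset S\times_{\cM}\cZ(m,\nu)
\]
be the part of the pullback of a special divisor on which the additional quasi-endomorphism $y$ satisfies $[x_i,y]=\alpha_i$ for all $i$. It has a natural divisor class $\langle Y_S(m,\alpha,\nu)\rangle\in\CH^1(S)$. The following is made precise in Theorem \ref{thm:jacobi}.

\begin{bigtheorem}\label{big:jacobi}
The series
\[
\sum_{m\in\Q}\ \sum_{\alpha\in\Q^g}\ \sum_{\nu\in D}
\langle Y_S(m,\alpha,\nu)\rangle\otimes\phi_\nu^*\cdot e^{2\pi i(m\tau+{}^t\alpha z)}
\]
converges for $\tau$ in the upper half-plane and $z\in\C^g$. Under the metaplectic cover of $\SL_2(\Z)$ it transforms like a Jacobi form of weight $1+\frac n2$, index $T_0$, and representation $\omega^*_{L,1}$.
\end{bigtheorem}

The scheme $S$ may have any dimension and any characteristic, so vertical components need no separate treatment.

\subsection{Outline of the paper}

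We use two modularity theorems: the case of divisors on integral models \cite[Theorem B]{HMP}, and the criterion of Bruinier and Raum. Both are also quoted in the original proof. From \cite{HM} we take only definitions.

In \S\ref{s:shimura} we collect what we need about integral models, and in \S\ref{s:normal} we define the classes $\langle Y\rangle$. We also observe there that $\CH^1(S)$ injects into $\CH^1(S[1/\ell])$ for a suitable prime $\ell$. Unlike injectivity into the generic fiber, this is elementary, because $\ell$ may be chosen after $S$.

Theorem \ref{big:jacobi} is proved in \S\ref{s:jacobi}. Once $\ell$ is inverted we are free to add level structure at $\ell$, and we apply the theorem on divisors to the lattices $\ell^rL$. If $z\in\Z[1/\ell]^g$ and $u=\sum z_ix_i$, the weight $e^{2\pi i[u,y]}$ attached to $y$ depends only on the class of $y$ modulo a power of $\ell$. Hence the value of our series at $z$ is pulled back from a generating series of special divisors of higher level, and is modular. Such $z$ are dense in $\R^g$, and this suffices for both convergence and the transformation law. It is classical that Jacobi forms specialize to modular forms at torsion points \cite[Theorem 1.3]{EZ}, and this fact is used in \cite{AIP,BR} to prove convergence of series of Jacobi forms. Here the implication is used in the opposite direction.

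In \S\ref{s:classes} we express the classes $\cC(T,\mu)$ with fixed block $T_0$ as linear combinations of pushforwards of classes $\langle Y_S(m,\alpha,\nu)\rangle$, for a fixed finite list of schemes $S$. Their symmetry under $\GL_d(\Z)$ can be read off from this expression. Theorem \ref{big:main} then follows in \S\ref{s:main}, along the lines laid out by Zhang and Bruinier--Raum.

\section{The Shimura variety and its special divisors}\label{s:shimura}

The material of this section comes from \cite[\S 6]{HMP}, which builds on \cite{MP16,AGHMP}. The lattice $L$ and the set $\Sigma$ are as in the introduction. We do not assume that $\cM$ is regular until \S\ref{s:classes}.

\subsection{Special cycles}\label{ss:special}

The level subgroup defining $M$ is
\[
K=\mathrm{GSpin}(V)(\mathbb A_f)\cap C(L\otimes\widehat\Z)^\times,
\]
where $C$ denotes the Clifford algebra. The model $\cM$ is a separated Deligne--Mumford stack of dimension $n+1$, flat and of finite type over $\Z[\Sigma^{-1}]$. It carries the line bundle $\omega$ of weight one modular forms and the Kuga--Satake abelian scheme $\cA$. We write $\omega$ also for any pullback of $\omega$.

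To a connected $\cM$-scheme $S$ one attaches, functorially, a positive definite quadratic space $V(\cA_S)_\Q$ of special quasi-endomorphisms of $\cA_S$, and pairwise disjoint subsets $V_\nu(\cA_S)\subset V(\cA_S)_\Q$ indexed by $\nu\in D$. One has $0\in V_0(\cA_S)$. If $y\in V_\nu(\cA_S)$ and $y'\in V_{\nu'}(\cA_S)$, then
\begin{equation}\label{additive}
y\pm y'\in V_{\nu\pm\nu'}(\cA_S)
\end{equation}
and
\begin{equation}\label{congruence}
Q(y)\equiv Q(\nu),\qquad [y,y']\equiv[\nu,\nu']\pmod{\Z}.
\end{equation}
For the congruences see \cite[Proposition 4.5.4]{AGHMP}.

For $T\in\Sym_d(\Q)$ and $\mu\in D^d$, the \emph{special cycle} $\cZ(T,\mu)$ classifies tuples $(x_1,\ldots,x_d)$ with $x_i\in V_{\mu_i}(\cA_S)$ and $[x_i,x_j]=2T_{ij}$. It is representable, finite, and unramified over $\cM$, and is empty unless $T$ is positive semi-definite. When $d=0$ we take it to be $\cM$.

For $d\ge1$ we will always write
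\begin{equation}\label{block}
T=\begin{pmatrix}T_0&\alpha/2\\ {}^t\alpha/2&m\end{pmatrix},\qquad \mu=(\mu_0,\nu),
\end{equation}
where $T_0\in\Sym_{d-1}(\Q)$ and $\mu_0\in D^{d-1}$. Inner products of special quasi-endomorphisms are locally constant, so
\begin{equation}\label{product}
\cZ(T_0,\mu_0)\times_{\cM}\cZ(m,\nu)=\bigsqcup_{\alpha\in\Q^{d-1}}\cZ(T,\mu).
\end{equation}

Positivity shows that $\cZ(0,0)=\cM$, and that every other $\cZ(m,\nu)$ with $m\le0$ is empty. For the remaining special divisors we have the following.

\begin{proposition}\label{prop:cartier}
Suppose $m>0$. The stack $\cM$ is covered by \'etale charts $U$ over which $\cZ(m,\nu)$ is a finite disjoint union of effective Cartier divisors $Z_i\subset U$. The conormal bundle of $\cZ(m,\nu)\to\cM$ is isomorphic to $\omega$.
\end{proposition}

\begin{proof}
The first claim is \cite[Proposition 6.5.2]{HMP}. Let $I_i$ be the ideal of $Z_i$. By \cite[Proposition 6.5.1]{HMP}, the obstruction to deforming the tautological quasi-endomorphism is a canonical section of $\omega^{-1}\otimes\co_U/I_i^2$, with zero scheme $Z_i$. This amounts to a surjection of line bundles $\omega|_{Z_i}\to I_i/I_i^2$, which must be an isomorphism. These isomorphisms are canonical, so they descend.
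\end{proof}

For $m>0$ the line bundles $\bigotimes_i\co_U(Z_i)$ descend to a line bundle $\cL(m,\nu)$ on $\cM$. We set $\cL(0,0)=\omega^{-1}$, and $\cL(m,\nu)=\co_{\cM}$ in all other cases.

\subsection{Auxiliary level structure}\label{ss:level}

Let $N$ be a power of a prime $\ell$. Everything above applies to the lattice $NL\subset V$ and the set $\Sigma\cup\{\ell\}$. We mark the resulting objects with a subscript $N$. In particular
\[
D_N=N^{-1}L^\vee/NL,\qquad |D_N|=N^{2(n+2)}|D|.
\]
Elements $\lambda\in D_N$ and $\nu\in D$ are subsets of $V$, so the notation $\lambda\subset\nu$ makes sense.

\begin{lemma}\label{lem:level}
There is a finite \'etale surjection $\cM_N\to\cM[1/\ell]$ under which $\omega$ pulls back to $\omega_N$. For connected $\cM_N$-schemes $S$ there is a functorial isometry $V(\cA_S)_\Q\iso V(\cA_{N,S})_\Q$, under which
\[
V_\nu(\cA_S)=\bigsqcup_{\lambda\subset\nu}V_\lambda(\cA_{N,S})
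\quad\mbox{and}\quad
N^{-1}V_\nu(\cA_S)\subset\bigsqcup_{\lambda\in D_N}V_\lambda(\cA_{N,S}).
\]
\end{lemma}

\begin{proof}
We unwind the definitions of \cite[\S 6]{HMP}. The groups $K_N\subset K$ differ only at $\ell$. Thus, for $p\notin\Sigma\cup\{\ell\}$, the two models over $\Z_{(p)}$ differ by a change of prime-to-$p$ level. Such a change of level is finite \'etale and surjective, and preserves $\omega$. The inclusion $C(NL)\subset C(L)$ gives an isogeny of $\ell$-power degree between the Kuga--Satake abelian schemes, and this identifies their special quasi-endomorphisms.

Membership of $y$ in $V_\nu(\cA_S)$ is defined by one condition for each prime $p$, imposed on $y$ and the $p$-primary part $\nu_p$ of $\nu$. If $p\neq\ell$, the condition is the same for $L$ and $NL$, and is preserved when $y$ and $\nu_p$ are multiplied by the $p$-adic unit $N^{-1}$.

At $\ell$, which is invertible on $S$, the lattice $L$ determines a lisse $\Z_\ell$-sheaf $\mathbf L$, and $\mathbf L^\vee/\mathbf L$ is constant with fiber $D\otimes\Z_\ell$. The condition is that the $\ell$-adic realization of $y$ is a section of $\mathbf L^\vee$ with class $\nu_\ell$. The sheaf determined by $NL$ is $N\mathbf L$. As $K_N$ acts trivially on $D_N$, the quotient $N^{-1}\mathbf L^\vee/N\mathbf L$ is constant on $\cM_N$ with fiber $D_N\otimes\Z_\ell$, compatibly with the trivialization of its subquotient $\mathbf L^\vee/\mathbf L$. Every section of $N^{-1}\mathbf L^\vee$ over the connected scheme $S$ therefore has a well-defined class in $D_N\otimes\Z_\ell$, and both claims follow.
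\end{proof}

\subsection{Modularity in codimension one}

Let $\cH$ be the upper half-plane, and abbreviate
\[
e(t)=e^{2\pi it},\qquad q^m=e(m\tau),\qquad k=1+\frac n2,\qquad \gamma=e\Big(\frac{2-n}{8}\Big).
\]
Powers of $\tau\in\cH$ are formed with the principal branch.

The following is \cite[Theorem B]{HMP}, with the action of $\tau\mapsto-1/\tau$ written out. It is proved there for every pair $(L,\Sigma)$ of the kind we consider, so it applies equally to $\cM_N$.

\begin{theorem}[Howard--Madapusi Pera]\label{thm:divisors}
For every homomorphism $\iota:\Pic(\cM)\to\C$, the series
$f_\nu(\tau)=\sum_{m\ge0}\iota(\cL(m,\nu))\,q^m$
converge on $\cH$, and are the components of a modular form of weight $k$ for the Weil representation. In particular
\[
f_\nu(-1/\tau)=\frac{\gamma\,\tau^k}{|D|^{1/2}}\sum_{\nu'\in D}e(-[\nu,\nu'])\,f_{\nu'}(\tau).
\]
\end{theorem}

\section{Special divisors on a normal scheme}\label{s:normal}

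In this section $S$ is a normal integral scheme of finite type over $\Z$, equipped with a morphism $S\to\cM$.

\subsection{Divisor classes}

A branch of a special divisor either contains $S$ or meets it in a divisor. We record the two cases as in the usual definition of intersection with a Cartier divisor \cite[\S 2.3]{Ful}.

\begin{definition}
A finite $S$-scheme $Y$ is \emph{admissible} if $Y=Y^{\et}\sqcup Y^{\dv}$, where $Y^{\et}$ is \'etale over $S$, and $Y^{\dv}$ is, \'etale locally on $S$, a disjoint union of effective Cartier divisors. In this case we set
\[
\langle Y\rangle=[Y^{\dv}]-\deg(Y^{\et}/S)\cdot c_1(\omega)\in\CH^1(S),
\]
where $[Y^{\dv}]$ is the pushforward to $S$ of the fundamental cycle of $Y^{\dv}$.
\end{definition}

The decomposition is unique, since $Y^{\et}$ is the locus where $Y\to S$ is \'etale. Hence \emph{the class $\langle Y\rangle$ depends only on the isomorphism class of the $S$-scheme $Y$}. Open and closed subschemes of admissible schemes are admissible, and $\langle Y\rangle$ is additive in disjoint unions. It also commutes with pullback along \'etale maps $S'\to S$.

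\begin{lemma}\label{lem:restriction}
The $S$-scheme $Y=S\times_{\cM}\cZ(m,\nu)$ is admissible, and
\[
\langle Y\rangle=c_1\big(\cL(m,\nu)|_S\big).
\]
\end{lemma}

\begin{proof}
For $m\le0$ this holds by definition. For $m>0$ take $U$ and the $Z_i$ as in Proposition \ref{prop:cartier}, and shrink $U$ so that each $Z_i$ is defined by one equation. A connected component $S_1$ of $S\times_{\cM}U$ is normal, hence integral. The equation of $Z_i$ therefore pulls back either to zero or to a nonzerodivisor, and so $Z_i\times_US_1$ is either $S_1$ or an effective Cartier divisor on $S_1$. This proves admissibility.

In the first case the pullback of $\co_U(Z_i)$ to $S_1$ is that of the normal bundle of $Z_i$, namely $\omega^{-1}$. In the second case it is $\co_{S_1}(Z_i\times_US_1)$. Tensoring these canonical identifications and descending to $S$ gives
\[
\cL(m,\nu)|_S\iso\mathrm{Nm}_{Y^{\et}/S}(\omega^{-1})\otimes\co_S([Y^{\dv}]).
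\]
As $\omega$ comes from $S$, the norm is $\omega^{-\deg(Y^{\et}/S)}$.
\end{proof}

\subsection{Inverting one prime}

The next lemma will allow us to pass to $\cM_N$ without losing any divisor classes.

\begin{lemma}\label{lem:prime}
There is a prime $\ell$ such that $S[1/\ell]$ is nonempty, and such that for every connected finite \'etale cover $S'\to S[1/\ell]$ the pullback
\[
\CH^1(S)\to\CH^1(S')
\]
is injective.
\end{lemma}

\begin{proof}
Pullback from $S[1/\ell]$ to $S'$ is injective, because its composition with pushforward is multiplication by the degree. The kernel of restriction from $S$ to $S[1/\ell]$ is spanned by the prime divisors lying over $\ell$, so we need these to vanish in $\CH^1(S)$. If the function field of $S$ has characteristic $p>0$, any $\ell\neq p$ will do.

Otherwise, let $E$ be the algebraic closure of $\Q$ in the function field. It is a number field, and by normality there is a morphism $S\to\Spec(\co_E)$. Its generic fiber is geometrically irreducible, and hence so are all but finitely many of its closed fibers \cite[Th\'eor\`eme 9.7.7]{EGA}. Choose $\ell$ so that the fiber at every prime $\mathfrak l\mid\ell$ is irreducible. A prime divisor $P$ over $\ell$ is then the support of the whole fiber at some $\mathfrak l$. A positive power of $\mathfrak l$ has a generator $a\in\co_E$, and the divisor of $a$ on $S$ is a positive multiple of $P$.
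\end{proof}

\section{Jacobi modularity}\label{s:jacobi}

Fix $g\ge0$, a matrix $T_0\in\Sym_g(\Q)$, and a tuple $\mu_0\in D^g$. Keep $S$ as in \S\ref{s:normal}, and suppose that $S\to\cM$ has been lifted to $\cZ(T_0,\mu_0)$. Let $x_1,\ldots,x_g\in V(\cA_S)_\Q$ be the corresponding tuple. For $z\in\C^g$ we write $T_0[z]={}^tzT_0z$.

\subsection{Statement of Jacobi modularity}

Given $m\in\Q$, $\alpha\in\Q^g$, and $\nu\in D$, define $(T,\mu)$ by \eqref{block} and set
\[
Y_S(m,\alpha,\nu)=S\times_{\cZ(T_0,\mu_0)}\cZ(T,\mu).
\]
This $S$-scheme classifies those $y\in V_\nu$ with $Q(y)=m$ and $[x_i,y]=\alpha_i$ for all $i$. It is admissible by \eqref{product} and Lemma \ref{lem:restriction}.

Fix a $\Q$-linear map $\iota:\CH^1(S)\to\C$, put $c(m,\alpha,\nu)=\iota\langle Y_S(m,\alpha,\nu)\rangle$, and form the series
\begin{equation}\label{psi}
\psi_\nu(\tau,z)=\sum_{m,\alpha}c(m,\alpha,\nu)\,q^m\,e({}^t\alpha z).
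\end{equation}
By \eqref{congruence}, only exponents $m\equiv Q(\nu)\pmod{\Z}$ occur. This accounts for the transformation $\tau\mapsto\tau+1$, so Theorem \ref{big:jacobi} is the following assertion.

\begin{theorem}\label{thm:jacobi}
The series \eqref{psi} converge absolutely and locally uniformly on $\cH\times\C^g$, and satisfy
\[
\psi_\nu\Big(\frac{-1}{\tau},\frac z\tau\Big)
=e\Big(\frac{T_0[z]}{\tau}\Big)\cdot\frac{\gamma\,\tau^k}{|D|^{1/2}}
\sum_{\nu'\in D}e(-[\nu,\nu'])\,\psi_{\nu'}(\tau,z).
\]
\end{theorem}

\subsection{Specialization at torsion points}

Fix $\ell$ as in Lemma \ref{lem:prime}. For $z\in\Z[1/\ell]^g$ consider the formal series
\begin{align*}
\psi'_{\nu,z}(\tau)&=\sum_{m,\alpha}c(m,\alpha,\nu)\,e({}^t\alpha z)\,q^m,\\
\psi''_{\nu,z}(\tau)&=\sum_{m,\alpha}c(m,\alpha,\nu)\,q^{m+{}^t\alpha z+T_0[z]}.
\end{align*}

\begin{lemma}\label{lem:torsion}
In both series only finitely many nonzero terms contribute to each power of $q$. The resulting $q$-series converge on $\cH$, and
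\[
\psi'_{\nu,z}(-1/\tau)=\frac{\gamma\,\tau^k}{|D|^{1/2}}\sum_{\nu'\in D}e(-[\nu,\nu'])\,\psi''_{\nu',z}(\tau).
\]
\end{lemma}

\begin{proof}
Choose a power $N$ of $\ell$ with $Nz\in\Z^g$, and a connected component $S'$ of $S\times_{\cM}\cM_N$. By Lemma \ref{lem:prime} we may extend $\iota$ to $\CH^1(S')$, and then
\[
c(m,\alpha,\nu)=\iota\langle Y_{S'}(m,\alpha,\nu)\rangle.
\]
For $\lambda\in D_N$ set
\[
Y_N(m,\lambda)=S'\times_{\cM_N}\cZ_N(m,\lambda),\qquad
f_\lambda(\tau)=\sum_m\iota\langle Y_N(m,\lambda)\rangle\,q^m.
\]
By Lemma \ref{lem:restriction}, the $f_\lambda$ are the series of Theorem \ref{thm:divisors} for the homomorphism $\Pic(\cM_N)\to\CH^1(S')\to\C$.

Put $u=\sum_iz_ix_i$. By \eqref{additive} and Lemma \ref{lem:level}, there is a $\xi\in D_N$ with $u\in V_\xi(\cA_{N,S'})$. We claim that
\begin{equation}\label{two sums}
\psi'_{\nu,z}=\sum_{\lambda\subset\nu}e([\xi,\lambda])\,f_\lambda,
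\qquad
\psi''_{\nu,z}=\sum_{\lambda\subset\nu}f_{\lambda+\xi}.
\end{equation}

For the first equality, Lemma \ref{lem:level} gives two decompositions
\[
\bigsqcup_\alpha Y_{S'}(m,\alpha,\nu)=S'\times_{\cM}\cZ(m,\nu)=\bigsqcup_{\lambda\subset\nu}Y_N(m,\lambda)
\]
of one finite $S'$-scheme. If the pieces indexed by $\alpha$ and $\lambda$ have a geometric point $y$ in common, then \eqref{congruence} for the lattice $NL$ gives
\[
{}^t\alpha z=[u,y]\equiv[\xi,\lambda]\pmod{\Z}.
\]
The equality follows on applying the additivity of $\langle\,\cdot\,\rangle$ to the common refinement of the two decompositions.

For the second, translation by $u$ carries $V_\lambda$ bijectively to $V_{\lambda+\xi}$ over any connected $S'$-scheme, and $Q(y+u)=Q(y)+[u,y]+T_0[z]$. For each $m'\in\Q$ we thus obtain an isomorphism of finite $S'$-schemes
\[
\bigsqcup_{m+{}^t\alpha z+T_0[z]=m'}Y_{S'}(m,\alpha,\nu)
\iso\bigsqcup_{\lambda\subset\nu}Y_N(m',\lambda+\xi).
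\]
Isomorphic $S'$-schemes have the same class. This proves \eqref{two sums}, and with it the claims of finiteness and convergence.

Now apply Theorem \ref{thm:divisors} to each $f_\lambda$, and write the summation variable there as $\lambda'+\xi$. The result is
\[
\psi'_{\nu,z}(-1/\tau)=\frac{\gamma\,\tau^k}{N^{n+2}|D|^{1/2}}
\sum_{\lambda'\in D_N}\Big(\sum_{\lambda\subset\nu}e(-[\lambda,\lambda'])\Big)f_{\lambda'+\xi}(\tau).
\]
The inner sum runs over a coset of $L/NL$. It vanishes unless $\lambda'$ is contained in some $\nu'\in L^\vee/L$, and then it equals $N^{n+2}e(-[\nu,\nu'])$. The second equality of \eqref{two sums} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:jacobi}}

For convergence we use the classical theta decomposition, as in \cite[\S 5]{EZ} and \cite{Zha}. Let $W\subset V(\cA_S)_\Q$ be the span of the $x_i$, and set
\[
\Lambda=|D|\cdot(\Z x_1+\cdots+\Z x_g)\subset V_0(\cA_S).
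\]
This is a lattice in the positive definite space $W$. The map $W\to\Q^g$ sending $w$ to $\alpha(w)=([x_i,w])_i$ is injective.

Suppose $y$ is a geometric point of $Y_S(m,\alpha,\nu)$, and let $w$ be its orthogonal projection to $W$. Then $\alpha=\alpha(w)$ and $m=r+Q(w)$ with $r\ge0$. By \eqref{congruence} we have $w\in\Lambda^\vee$, and the denominator of $r$ is bounded. For $v\in\Lambda$, the map $y\mapsto y+v$ is an isomorphism of $S$-schemes
\[
Y_S\big(r+Q(w),\alpha(w),\nu\big)\iso Y_S\big(r+Q(w+v),\alpha(w+v),\nu\big).
\]
Hence $c(r+Q(w),\alpha(w),\nu)$ depends on $w$ only modulo $\Lambda$, and there is an identity of formal series
\begin{equation}\label{theta}
\psi_\nu(\tau,z)=\sum_{\beta\in\Lambda^\vee/\Lambda}h_{\nu,\beta}(\tau)\,\vartheta_\beta(\tau,z),
\qquad
\vartheta_\beta(\tau,z)=\sum_{w\in\beta}q^{Q(w)}e({}^t\alpha(w)z).
\end{equation}
Choose an integer $R\ge1$ so that the $h_{\nu,\beta}$ and the $\vartheta_\beta$ are power series in $t=q^{1/R}$. The theta series converge absolutely and locally uniformly, so it is enough to show that each $h_{\nu,\beta}\in\C[[t]]$ converges for $|t|<1$.

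Fix $\tau_0\in\cH$. The functions $\vartheta_\beta(\tau_0,\cdot)$ on $\R^g$ are nonzero Fourier series with disjoint sets of frequencies, so they are linearly independent. They remain so on the dense subset $\Z[1/\ell]^g$. We may therefore choose $|\Lambda^\vee/\Lambda|$ points $z^{(j)}\in\Z[1/\ell]^g$ for which
\[
\Delta(\tau)=\det\big(\vartheta_\beta(\tau,z^{(j)})\big)_{\beta,j}
\]
does not vanish at $\tau_0$. Substitute these points into \eqref{theta}. By Lemma \ref{lem:torsion} and Cramer's rule, the power series $\Delta\cdot h_{\nu,\beta}$ converges for $|t|<1$, as does $\Delta$.

Thus $h_{\nu,\beta}$ is the expansion at $t=0$ of a meromorphic function on the unit disc, with no pole at $0$ or at $e(\tau_0/R)$. This function is determined by its expansion, and $\tau_0$ was arbitrary. It is therefore holomorphic on the disc, and convergence follows.

We may now rearrange terms to obtain
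\[
\psi'_{\nu,z}(\tau)=\psi_\nu(\tau,z),\qquad \psi''_{\nu,z}(\tau)=e(\tau T_0[z])\,\psi_\nu(\tau,\tau z).
\]
Lemma \ref{lem:torsion} then says that
\[
\psi_\nu(-1/\tau,z)=e(\tau T_0[z])\cdot\frac{\gamma\,\tau^k}{|D|^{1/2}}\sum_{\nu'\in D}e(-[\nu,\nu'])\,\psi_{\nu'}(\tau,\tau z)
\]
for $z\in\Z[1/\ell]^g$. Both sides are entire in $z$, so the equality holds on $\R^g$, and then on $\C^g$. Replacing $z$ by $z/\tau$ gives the theorem. \qed

\section{The corrected classes}\label{s:classes}

From now on $\cM$ is regular. We recall the definition of $\cC(T,\mu)$, and relate it to the divisor classes of \S\ref{s:jacobi}. Chow groups of stacks, and their pushforwards under finite morphisms, are those of \cite{Gil84}.

\subsection{Definition of the classes}\label{ss:construction}

For a stack $\cX$ that is representable and finite over $\cM$, let $G_0(\cX)$ be the ordinary Grothendieck group of coherent sheaves, tensored with $\Q$. Regarding such sheaves as $\co_{\cM}$-modules with an action of $\co_{\cX}$, one defines a product
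\[
G_0(\cX_1)\otimes G_0(\cX_2)\to G_0(\cX_1\times_{\cM}\cX_2)
\]
by
\[
[\cF_1]\cap[\cF_2]=\sum_i(-1)^i\big[\underline{\mathrm{Tor}}_i^{\co_{\cM}}(\cF_1,\cF_2)\big].
\]
It is commutative, and is associative by the usual spectral sequences for Tor. In each variable it commutes with finite pushforward, and with restriction to open and closed substacks.

The link with Chow groups is the following theorem of Gillet and Soul\'e \cite{GS}, in the form given for stacks in \cite[\S 2]{Gil09}. The ring $K_0(\cM)_\Q$ appearing in it is defined by \'etale descent. For a scheme it is the usual rational $K$-group.

\begin{theorem}[Gillet--Soul\'e, Gillet]\label{thm:GS}
The ring $K_0(\cM)_\Q$ has a finite decreasing filtration with $F^0=K_0(\cM)_\Q$,
\[
F^b\cdot F^c\subset F^{b+c},\quad\mbox{and}\quad F^c/F^{c+1}\iso\CH^c(\cM).
\]
The natural ring homomorphism $G_0(\cM)\to K_0(\cM)_\Q$ sends a sheaf supported in codimension at least $c$ into $F^c$. The resulting element of $\CH^c(\cM)$ is the codimension $c$ cycle of the sheaf.
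\end{theorem}

Write $\cl:G_0(\cX)\to K_0(\cM)_\Q$ for pushforward to $\cM$ followed by this homomorphism. Define $\zeta(m,\nu)\in G_0(\cZ(m,\nu))$ by
\[
\zeta(m,\nu)=
\begin{cases}
[\co_{\cM}]-[\omega]&\mbox{if }(m,\nu)=(0,0),\\
[\co_{\cZ(m,\nu)}]&\mbox{otherwise.}
\end{cases}
\]
By \eqref{product}, the stack $\cZ(T,\mu)$ is open and closed in the fiber product of the $\cZ(T_{ii},\mu_i)$. We may therefore set
\[
\kappa(T,\mu)=\big(\zeta(T_{11},\mu_1)\cap\cdots\cap\zeta(T_{dd},\mu_d)\big)\big|_{\cZ(T,\mu)}\in G_0(\cZ(T,\mu)).
\]
When $d=0$ this means $[\co_{\cM}]$.

\begin{definition}\label{def:classes}
The \emph{corrected class} $\cC(T,\mu)\in\CH^d(\cM)$ is the image of $\cl(\kappa(T,\mu))$ in $F^d/F^{d+1}$.
\end{definition}

That $\cl(\kappa(T,\mu))$ lies in $F^d$ is part of Proposition \ref{prop:reduction} below.

\begin{remark}
These are the classes of \cite[\S 5.1]{HM}. There the product is formed in a quotient of $G_0$, with the multiplication induced by $\cap$, and the class is kept with supports in $\cZ(T,\mu)$. Neither point affects its image in $\CH^d(\cM)$.
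\end{remark}

\subsection{Reduction to divisor classes}

For a scheme $X$ finite over $\cM$, let $G_0(X)_{\le s}$ be the span of the sheaves whose support has dimension at most $s$. By Theorem \ref{thm:GS},
\begin{equation}\label{filtrations}
\cl\big(G_0(X)_{\le s}\big)\subset F^{n+1-s}.
\end{equation}
The space $G_0(X)_{\le s}$ is spanned by the structure sheaves of the integral closed subschemes of dimension at most $s$. Normalization is finite and birational, so by induction on $s$ it is also spanned by the pushforwards of the structure sheaves of their normalizations.

\begin{lemma}\label{lem:one step}
Let $\pi:S\to\cM$ be finite, with $S$ a normal integral scheme of dimension $s$. Let $Y$ be open and closed in $S\times_{\cM}\cZ(m,\nu)$. Then
\[
\eta=\big([\co_S]\cap\zeta(m,\nu)\big)\big|_Y
\]
lies in $G_0(Y)_{\le s-1}$, and the image of $\cl(\eta)$ in $\CH^{n+2-s}(\cM)$ is $\pi_*\langle Y\rangle$.
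\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{tor}
\eta=[\co_{Y^{\dv}}]+[\co_{Y^{\et}}]-[\omega|_{Y^{\et}}].
\end{equation}
For $m\le0$ this is the definition of $\zeta(m,\nu)$. For $m>0$ use the notation in the proof of Lemma \ref{lem:restriction}, and let $I_i$ be the ideal of $Z_i$. On $Z_i\times_US_1$ the Tor sheaves are the kernel and cokernel of
\[
I_i\otimes_{\co_U}\co_{S_1}\to\co_{S_1}.
\]
If $Z_i\times_US_1$ is a Cartier divisor, this map is injective. Otherwise it is zero, and its source is the pullback of the conormal bundle, which is $\omega$. These identifications are canonical, and \eqref{tor} follows.

The scheme $Y^{\dv}$ has pure dimension $s-1$, and contributes $\pi_*[Y^{\dv}]$. Each connected component $Y'$ of $Y^{\et}$ is normal and integral. Use a nonzero rational section of $\omega^{-1}$ on $Y'$ to view $\omega$ as a fractional ideal, and put $J=\omega\cap\co_{Y'}$. Then
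\[
[\co_{Y'}]-[\omega]=[\co_{Y'}/J]-[\omega/J].
\]
The sheaves on the right are supported in dimension at most $s-1$, and their cycles are the divisors of zeros and of poles of the section. The pushforward of their difference to $S$ represents $-\deg(Y'/S)\cdot c_1(\omega)$, as required.
\end{proof}

\begin{proposition}\label{prop:reduction}
Fix $d\ge1$, a matrix $T_0\in\Sym_{d-1}(\Q)$, and a tuple $\mu_0\in D^{d-1}$. There are finitely many $a_j\in\Q$, and normal integral schemes $S_j$ of dimension $n+2-d$ finite over $\cZ(T_0,\mu_0)$, with the following property. For every $(T,\mu)$ of the form \eqref{block} we have $\cl(\kappa(T,\mu))\in F^d$, and
\begin{equation}\label{reduction}
\cC(T,\mu)=\sum_ja_j\cdot\pi_{j*}\langle Y_{S_j}(m,\alpha,\nu)\rangle,
\end{equation}
where $\pi_j:S_j\to\cM$ is the structure map.
\end{proposition}

\begin{proof}
We begin by passing from stacks to schemes. By \cite[Th\'eor\`eme 16.6]{LMB} there is a finite surjection $X\to\cM$ with $X$ a scheme. Choose $\epsilon\in G_0(X)$ whose pushforward has generic rank one on every component of $\cM$. Then $\cl(\epsilon)\in1+F^1$, so multiplication by $\cl(\epsilon)$ is a filtered automorphism of $K_0(\cM)_\Q$ that is the identity on the graded pieces. As
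\[
\cl(\epsilon\cap\kappa(T,\mu))=\cl(\epsilon)\cdot\cl(\kappa(T,\mu)),
\]
we may use $\epsilon\cap\kappa(T,\mu)$ in place of $\kappa(T,\mu)$.

We claim that
\begin{equation}\label{induction}
\epsilon\cap\kappa(T,\mu)\in G_0\big(X\times_{\cM}\cZ(T,\mu)\big)_{\le n+1-d}.
\end{equation}
This is trivial for $d=0$. Assuming it for $d-1$, we may write
\[
\epsilon\cap\kappa(T_0,\mu_0)=\sum_ja_j[\co_{S_j}],
\]
where each $S_j$ is normal and integral of dimension at most $n+2-d$, and is finite over $X\times_{\cM}\cZ(T_0,\mu_0)$. Here and in the next formula, pushforwards are understood. Multiplying by $\zeta(m,\nu)$ and restricting to the part of \eqref{product} indexed by $\alpha$ gives
\[
\epsilon\cap\kappa(T,\mu)=\sum_ja_j\big([\co_{S_j}]\cap\zeta(m,\nu)\big)\big|_{Y_{S_j}(m,\alpha,\nu)}.
\]
Lemma \ref{lem:one step} now proves \eqref{induction}, and so $\cl(\kappa(T,\mu))\in F^d$ by \eqref{filtrations}.

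The same lemma shows that the terms with $\dim(S_j)<n+2-d$ map into $F^{d+1}$, and that the other terms give \eqref{reduction}. The $a_j$ and $S_j$ were chosen without reference to $(m,\alpha,\nu)$.
\end{proof}

\subsection{Invariance under change of basis}

We view tuples as row vectors, so that $\GL_d(\Z)$ acts on them from the right.

\begin{proposition}\label{prop:invariance}
For every $A\in\GL_d(\Z)$ we have
\[
\cC(T,\mu)=\cC({}^tATA,\mu A).
\]
\end{proposition}

\begin{proof}
For permutation matrices this follows from the commutativity and associativity of $\cap$. The group $\GL_d(\Z)$ is generated by these and by the substitutions
\[
(x_1,\ldots,x_{d-1},y)\mapsto\Big(x_1,\ldots,x_{d-1},\pm y+\sum_ib_ix_i\Big),\qquad b_i\in\Z.
\]
Such a substitution fixes $(T_0,\mu_0)$, and changes $(m,\alpha,\nu)$ into some $(m',\alpha',\nu')$. By \eqref{additive} it defines isomorphisms of $S_j$-schemes
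\[
Y_{S_j}(m,\alpha,\nu)\iso Y_{S_j}(m',\alpha',\nu').
\]
It therefore leaves each term of \eqref{reduction} unchanged.
\end{proof}

\section{Modularity in arbitrary codimension}\label{s:main}

It remains to check that Theorem \ref{thm:jacobi} and Proposition \ref{prop:invariance} supply the hypotheses of the criterion of Bruinier and Raum.

\subsection{Formal Fourier--Jacobi series}

Write a point of the Siegel half-space as
\[
\Omega=\begin{pmatrix}\Omega_0&z\\ {}^tz&\tau\end{pmatrix}\in\cH_d,\qquad \tau\in\cH,\quad z\in\C^{d-1},
\]
and put $q^T=e(\Tr(T\Omega))$. An element of the metaplectic cover $\widetilde\Gamma_d$ of $\mathrm{Sp}_{2d}(\Z)$ is a symplectic matrix together with a square root $j(\Omega)$ of its factor of automorphy. The group is generated by the following elements, which we list with their action under $\omega^*_{L,d}$. The normalization is that of \cite[\S 4.1]{HM}.
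\begin{itemize}
\item
For $A\in\GL_d(\Z)$ and $j^2=\det(A)$, the element $\mathbf m(A,j)$ sends $\Omega$ to $A\Omega\,{}^tA$, and
\[
\phi_\mu^*\mapsto j^{2-n}\,\phi^*_{\mu A^{-1}}.
\]
\item
For $B\in\Sym_d(\Z)$, the element $\mathbf n(B)$ has $j=1$ and sends $\Omega$ to $\Omega+B$, and
\[
\phi_\mu^*\mapsto e\Big(\sum_iB_{ii}Q(\mu_i)+\sum_{i<i'}B_{ii'}[\mu_i,\mu_{i'}]\Big)\,\phi_\mu^*.
\]
\item
The inversion $\mathbf s$ in the last variable has $j=\sqrt\tau$ and sends $(\Omega_0,z,\tau)$ to $(\Omega_0-z\,{}^tz/\tau,\ z/\tau,\ -1/\tau)$, and
\[
\phi^*_{(\mu_0,\nu)}\mapsto\frac{\gamma}{|D|^{1/2}}\sum_{\nu'\in D}e(-[\nu,\nu'])\,\phi^*_{(\mu_0,\nu')}.
\]
\end{itemize}
The \emph{Jacobi subgroup} is generated by $\mathbf s$, the $\mathbf n(B)$, and the $\mathbf m(A,\pm1)$ with $A=\left(\begin{smallmatrix}I_{d-1}&*\\0&1\end{smallmatrix}\right)$. We call a function $\Phi:\cH_d\to S^*_{L,d}$ \emph{invariant} under $\sigma\in\widetilde\Gamma_d$ if
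\[
\Phi(\sigma\Omega)=j(\Omega)^{2k}\,\omega^*_{L,d}(\sigma)\,\Phi(\Omega).
\]

The next statement is the vector-valued form of the main theorem of \cite{BWR}, in cogenus $d-1$. See \cite{BR} for a correction to its proof. For $d=1$ it is a tautology.

\begin{theorem}[Bruinier--Raum]\label{thm:BR}
Let $\Phi=\sum_Tc(T)q^T$ be a formal series with coefficients in $S_{L,d}^*$, indexed by positive semi-definite $T\in\Sym_d(\Q)$. Assume the following.
\begin{enumerate}
\item For every $\mathbf m(A,j)$ we have
$c(T)=j^{2k}\,\omega^*_{L,d}(\mathbf m(A,j))\,c({}^tATA)$.
\item For every $T_0\in\Sym_{d-1}(\Q)$, the sum $\Phi_{T_0}$ of the terms with upper left block $T_0$ converges absolutely and locally uniformly on $\cH_d$, and is invariant under the Jacobi subgroup.
\end{enumerate}
Then $\Phi$ is the Fourier expansion of a holomorphic Siegel modular form of weight $k$ and representation $\omega^*_{L,d}$.
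\end{theorem}

In \cite{BWR} the Jacobi forms are also required to be holomorphic at the cusp. Here this is automatic, as only positive semi-definite $T$ occur.

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Assume that $\cM$ is regular. For every $d\ge1$ and every $\Q$-linear map $\iota:\CH^d(\cM)\to\C$, the series
\[
\Phi=\sum_{T\in\Sym_d(\Q)}\ \sum_{\mu\in D^d}\iota(\cC(T,\mu))\,\phi_\mu^*\cdot q^T
\]
converges to a holomorphic Siegel modular form of weight $1+\frac n2$ and representation $\omega^*_{L,d}$.
\end{theorem}

\begin{proof}
The class $\cC(T,\mu)$ vanishes when $\cZ(T,\mu)$ is empty, so only positive semi-definite $T$ contribute. Since $j^{2k}j^{2-n}=j^4=1$ for the elements $\mathbf m(A,j)$, condition (1) of Theorem \ref{thm:BR} follows from Proposition \ref{prop:invariance}.

For condition (2), fix $T_0$. Given $\mu_0\in D^{d-1}$, take the $a_j$ and $S_j$ of Proposition \ref{prop:reduction}, and let $\psi_{j,\nu}$ be the series \eqref{psi} formed from $S_j$ and the linear map $\iota\circ\pi_{j*}$. By \eqref{reduction}, the coefficient of $\phi^*_{(\mu_0,\nu)}$ in $\Phi_{T_0}$ is
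\[
e(\Tr(T_0\Omega_0))\sum_ja_j\,\psi_{j,\nu}(\tau,z).
\]
Theorem \ref{thm:jacobi} shows that this converges absolutely and locally uniformly. It also shows that $\Phi_{T_0}$ is invariant under $\mathbf s$, because $\mathbf s$ multiplies the first factor by $e(-T_0[z]/\tau)$. Invariance under the $\mathbf n(B)$ holds term by term, by \eqref{congruence}. For the remaining generators of the Jacobi subgroup, the map $T\mapsto{}^tATA$ preserves the block $T_0$, so invariance follows from (1).

Theorem \ref{thm:BR} now applies, and completes the proof.
\end{proof}

\end{document}
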